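# A short proof of the Bost splitting and the Green–Julg theorem for proper Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paravicini proved that the Bost assembly map is split surjective for proper Banach algebra coefficients. He deduced this from a Green–Julg theorem for proper groupoids, and both results assume that the unconditional completion is regular. We write the splitting down directly on the algebraic $K_0$ of compactly supported sections. The same tools prove the Green–Julg theorem, including its injectivity part. Neither proof needs regularity.

## 1. Results

Let $G$ be a locally compact Hausdorff groupoid with unit space $X$ and Haar system $\lambda$. Let $\mathcal A(G)$ be an *unconditional completion*: the completion of $C_c(G)$ for a submultiplicative norm such that $|f|\le|g|$ implies $\|f\|_{\mathcal A}\le\|g\|_{\mathcal A}$.

A *proper* $G$-Banach algebra is one of the form $\rho_*B$. Here $\rho\colon Z\to X$ is a proper locally compact Hausdorff $G$-space, $B$ is a $G\ltimes Z$-Banach algebra, and $(\rho_*B)_x=\Gamma_0(\rho^{-1}x,B)$.

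**Theorem A.** *Suppose that $G$ has a locally compact classifying space for proper actions. For every non-degenerate proper $G$-Banach algebra $\rho_*B$, the assembly map*
$$\mu\colon K_*^{\rm top,ban}(G,\rho_*B)\to K_*(\mathcal A(G,\rho_*B))$$
*is split surjective, with a splitting natural in $B$.*

As for the splitting constructed in [P1], naturality refers to homomorphisms of $G\ltimes Z$-Banach algebras.

**Theorem B.** *Suppose that $G$ is proper and has a cut-off function, and put $Q=X/G$. For every non-degenerate $G$-Banach algebra $B$, the Green–Julg map*
$$J\colon KK_G^{\rm ban}(C_0(X),B)\to \mathcal RKK^{\rm ban}\big(C_0(Q);C_0(Q),\mathcal A(G,B)\big)$$
*is a natural isomorphism.*

**Previous results.** The C\*-algebraic form of Theorem B is due to Tu [Tu]; see also [KS]. Theorem A for *regular* completions is the main result of Paravicini [P1]. Regularity asks that $\mathcal A(G)$ act on an auxiliary pair of completions satisfying four axioms. Under this hypothesis he shows that $J$ is split surjective, and under a further one that it is bijective. The 2009 version of [P1] refers to the thesis [P2] for the full proof of injectivity, for the fact that $J$ preserves local compactness, and for the inheritance of regularity by $G\ltimes Z$. Paravicini later found an easier proof of an analogue of Theorem B [P4]. It concerns group actions, $L^1$-algebras and the different theory $kk^{\rm ban}$.

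**What is new.**

- Theorem A is proved directly. We do not use Theorem B, $\mathcal RKK^{\rm ban}$, Morita cycles, direct limits of Banach algebras, or a fibrewise spectral radius formula.
- In Theorem B, the approximation arguments of [P2] are replaced by two exact identities, (3) and (9). Injectivity and surjectivity then have the same short proof.
- All regularity hypotheses are removed, by a positivity argument of Collatz–Wielandt type.

**Borrowed ideas.** The functors $J$ and $M$ below are those of [P1]. Lemma 1 is a two-sided form of the mapping cylinder argument of [P3] and [P1, §4.5]. The use of hereditary subalgebras is due to Lafforgue [L1, §1.7]. Averaged rank-one operators come from the C\*-theory of proper actions [Ri]. No result of [P1]–[P4] is used.

## 2. Conventions and quoted facts

We use the definitions of [L1, L2]. Fields of Banach spaces are upper semicontinuous, groupoids act isometrically, and Banach pairs $E=(E^<,E^>)$ are non-degenerate. We write $\xi$ for elements of $E^>$ and $\eta$ for elements of $E^<$. Operators act on $\xi$ from the left and on $\eta$ from the right.

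An operator is *compact* if it is a norm limit of finite sums of operators $|\xi\rangle\langle\eta|$. For fields, $\xi$ and $\eta$ are compactly supported sections. An operator is *locally compact* if its product with each $C_c$-function on the base is compact.

Convergence in a space $\Gamma_c$ of sections means uniform convergence with supports in a fixed compact set. Compactly supported sections extend from closed subsets, and partitions of unity give:

**(S)** A subspace of $\Gamma_c$ is dense if it is dense in each fibre and stable under a dense subalgebra of $C_c$.

A cycle for $KK_G^{\rm ban}(C,P)$ is a graded $G$-Banach $C$-$P$-pair with an odd operator $T$ such that
$$\chi(1-T^2),\qquad [\chi,T],\qquad \gamma\mapsto\chi(r\gamma)(\gamma T_{s\gamma}\gamma^{-1}-T_{r\gamma})$$
are locally compact for all $\chi\in\Gamma_c(C)$. We call it *strict* if $T$ is equivariant and commutes with $C$. Homotopies are cycles over $P[0,1]$. Compact perturbations of $T$ give linear homotopies. In $\mathcal RKK^{\rm ban}$ there is no groupoid, and all spaces carry compatible non-degenerate $C_0(Q)$-module structures.

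For an algebra $I$ put $\tilde I=I\oplus\mathbb C$. If $p\in M_n(\tilde I)$ is an idempotent, $q$ always denotes its scalar part. If $I$ acts on a pair $N$, put $N(p)=(pN^n\oplus qN^n,T_p)$, where
$$T_p=\begin{pmatrix}0&pq\\qp&0\end{pmatrix},\qquad\text{so that}\qquad 1-T_p^2=p(p-q)p\oplus q(q-p)q.\tag{1}$$

We quote three general facts.

**(Q1)** Algebraic $K_0$ is unchanged on dividing by a nilpotent ideal [We, II.2.2].

**(Q2)** Let $I$ be a dense subalgebra of a Banach algebra $A$. If each $M_n(\tilde I)$ is stable under holomorphic functional calculus in $M_n(\tilde A)$, then $K_0(I)\cong K_0(A)$ [Co, Ch. III, App. C].

**(Q3)** For a non-degenerate Banach algebra $A$ there is an isomorphism $\operatorname{ind}\colon KK^{\rm ban}(\mathbb C,A)\to K_0(A)$ with $\operatorname{ind}A(p)=[p]-[q]$ [L1, Théorème 1.2.8].

We write cut-off functions of proper groupoids as $c^2$. Thus $c\ge0$ is continuous on the unit space, $\int c(s\gamma)^2\,d\lambda^x=1$ for all $x$, and $\operatorname{supp}c$ meets the saturation of each compact set in a compact set. For functions $u,v$ on the unit space put
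$$(u\boxtimes v)(\gamma)=u(r\gamma)v(s\gamma).$$

We recall the definition of $\mu$. Each $G$-compact proper $G$-space $Y$ gives a map $KK_G^{\rm ban}(C_0(Y),P)\to K_0^{\rm top,ban}(G,P)$, compatibly with inclusions. The groupoid $G\ltimes Y$ has a cut-off function $c^2$, and $e=c\boxtimes c$ is an idempotent in $\mathcal A(G,C_0(Y))$. For a strict cycle $(N,T)$, the class $\mu[N,T]$ is the index of the operator induced by $T$ on $e\mathcal A(G,N)$. In degree $n$ one replaces $P$ by $\Sigma^nP=C_0(\mathbb R^n,P)$ and composes with $\mathcal A(G,\Sigma^nP)\to\Sigma^n\mathcal A(G,P)$.

## 3. Gluing cycles

Let $E_0,E_1$ be $C$-$P$-pairs. A *link* $D$ between them consists of closed non-degenerate $P$-submodules (subfields, in the case of fields)
$$D^<\subset E_0^<\oplus E_1^<,\qquad D^>\subset E_0^>\oplus E_1^>$$
on which the two brackets agree: $\langle\eta_0,\xi_0\rangle=\langle\eta_1,\xi_1\rangle$. We require stability under the grading, under $C$, and under the groupoid or $C_0(Q)$. With the maximum norm, $D$ is itself a pair.

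A couple of operators $(S_0,S_1)$ is *$D$-compact* if it is a norm limit of finite sums of couples $(|\xi_0\rangle\langle\eta_0|,\,|\xi_1\rangle\langle\eta_1|)$ with $(\xi_0,\xi_1)$ and $(\eta_0,\eta_1)$ taken from $D$.

**Lemma 1.** *Let $(E_0,T_0)$ and $(E_1,T_1)$ be strict cycles, and let $D$ be a link stable under $T_0\oplus T_1$. If $(\chi(1-T_0^2),\chi(1-T_1^2))$ is $D$-compact for all compactly supported $\chi$ in $C$, then the cycles are homotopic.*

*Proof.* We use paths that jump from $E_0$ to $E_1$ along $D$. On both sides of the pair, and in each fibre, put
$$W=\big\{(w_0,w_1)\in C([0,\tfrac12],E_0)\times C([\tfrac12,1],E_1):\ (w_0(\tfrac12),w_1(\tfrac12))\in D\big\},$$
with the supremum norm and pointwise operations. The bracket takes values in $P[0,1]$, because the two brackets agree on $D$.

Each element of $W$ is the sum of a constant path from $D$ and a path vanishing at $\frac12$. Hence $W$ is non-degenerate and is a subfield of the field of all couples of paths.

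Let $T$ act as $T_0$ on the first half and as $T_1$ on the second. The sums in the hypothesis, with their vectors read as constant paths, converge to $\chi(1-T^2)$. So $(W,T)$ is a cycle.

Its pushforward along $\mathrm{ev}_0$ is $W/\overline{W\ker\mathrm{ev}_0}$. By non-degeneracy the denominator consists of the paths vanishing at $0$, so the quotient is $E_0$. The other end is $E_1$ in the same way. ∎

We record two special cases.

**(G1)** Conjugating a strict cycle by a bounded invertible operator $\Psi$ that respects all the structure does not change its class. Use the link $\{(\eta,\eta\Psi^{-1})\}$, $\{(\xi,\Psi\xi)\}$. In particular we may pass to equivalent norms.

**(G2)** Let $I$ act on $N_0$ and $N_1$ by equivariant operators commuting with $C$, and let $D$ be an $I$-stable link. Suppose that $\chi f$ acts $D$-compactly for every $\chi$ and every entry $f$ of $p-q$. Then $N_0(p)$ and $N_1(p)$ are homotopic. Use (1) and the link $pD^n\oplus qD^n$.

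## 4. Compactly supported sections

Let $H=G\ltimes Z$, a proper groupoid with $H^z=G^{\rho z}$. Put
$$R=\Gamma_c(H,r^*B),\qquad A=\mathcal A(G,\rho_*B).$$
Products in $R$ are convolutions, and integrals are taken over $H^z$ with respect to the Haar system. By (S), the natural map $\iota\colon R\to A$ has dense image. We omit $\iota$ when no confusion can arise.

Every element of $R$ has the form $\gamma\mapsto\int\zeta(\alpha,\alpha^{-1}\gamma)\,d\alpha$ for a compactly supported section $\zeta$ on $H^{(2)}$. By (S) and non-degeneracy, $\zeta$ is a limit of sums of sections $a(\alpha)\cdot\alpha b(\beta)$. So the span $R^2$ of all products is dense in $R$.

### Averaged rank-one operators

Let $E$ be an $H$-Banach $B$-pair, and let $\xi\in\Gamma_c(E^>)$, $\eta\in\Gamma_c(E^<)$ and $f\in R$. Write $\xi_\gamma=\gamma\xi(s\gamma)$, and likewise $\eta_\gamma$. Define
$$(\xi f)(z)=\int\xi_\gamma\cdot\gamma f(\gamma^{-1})\,d\gamma,\qquad (f\eta)(z)=\int f(\gamma)\eta_\gamma\,d\gamma,$$
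$$\langle\!\langle\eta,\xi\rangle\!\rangle(\gamma)=\langle\eta(r\gamma),\xi_\gamma\rangle,\qquad \theta_{\xi,\eta}(z)=\int|\xi_\gamma\rangle\langle\eta_\gamma|\,d\gamma.$$
The bracket $\langle\!\langle\ ,\ \rangle\!\rangle$ takes values in $R$ by properness, and is $R$-linear on both sides. Applying (S) to the integrands shows that the $\xi f$ and the $f\eta$ span dense subspaces of $\Gamma_c(E^>)$ and $\Gamma_c(E^<)$. Directly from the definitions,
$$\theta_{\xi,\eta}\,\xi'=\xi\langle\!\langle\eta,\xi'\rangle\!\rangle,\qquad \eta'\,\theta_{\xi,\eta}=\langle\!\langle\eta',\xi\rangle\!\rangle\eta.\tag{2}$$

**Lemma 2.** *The operator $\theta_{\xi,\eta}$ is bounded, equivariant, and continuous in $\xi$ and $\eta$. For $\chi\in C_c(Z)$, the operator $\chi\theta_{\xi,\eta}$ is a limit of finite sums $\sum|\xi_i\rangle\langle\eta_i|$. These can be chosen so that also*
$$\sum|\Phi\xi_i\rangle\langle\Phi\eta_i|\to\chi\theta_{\Phi\xi,\Phi\eta}$$
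*whenever $\Phi$ maps $E^>$ and $E^<$ linearly, contractively and equivariantly into another $H$-pair.*

*In particular, $(\chi\theta_{\xi_0,\eta_0},\chi\theta_{\xi_1,\eta_1})$ is $D$-compact if $\xi$ and $\eta$ are compactly supported sections of a link $D$.*

*Proof.* Take $w\in C_c(Z)_+$ equal to $1$ on $\operatorname{supp}\xi$. The function $z\mapsto\int w(s\gamma)\,d\gamma$ is continuous, invariant, and zero off the saturation of $\operatorname{supp}w$. So it is bounded, which gives boundedness and continuity of $\theta$. Equivariance follows from invariance of the Haar system.

By properness, the integrand of $\chi\theta_{\xi,\eta}$ has compact support in $H$. Take $\omega\in C_c(H)$ equal to $1$ there. By (S), approximate $\chi(r\gamma)\xi_\gamma$ by finite sums $\sum f_i(\gamma)\xi_i(r\gamma)$, and $\omega(\gamma)\eta_\gamma$ by finite sums $\sum g_j(\gamma)\eta_j(r\gamma)$, with $f_i,g_j\in C_c(H)$. Then
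$$\sum_{i,j}\Big(\int f_ig_j\Big)|\xi_i\rangle\langle\eta_j|\to\chi\theta_{\xi,\eta}.$$
The error is estimated by norms of vectors alone, so the estimate survives $\Phi$. For the last claim, let $\Phi$ be the two projections of $D$. ∎

### The functor $J$

Suppose that $E$ vanishes outside a closed invariant set $Y\subset Z$ with cut-off function $c^2$. Put
$$(j\xi)(\gamma)=c(r\gamma)\xi_\gamma,\qquad (j\eta)(\gamma)=c(s\gamma)\eta(r\gamma).$$
These are $R$-linear maps into $\mathcal A(G,\rho_*E)$. Since $\int c(s\gamma)^2d\gamma=1$, we have $\langle j\eta,j\xi\rangle=\langle\!\langle\eta,\xi\rangle\!\rangle$. The closures of the two images form a non-degenerate $A$-pair $JE$.

An equivariant operator $S$ induces an operator $JS$ by $j\xi\mapsto j(S\xi)$ and $j\eta\mapsto j(\eta S)$, and $\|JS\|\le\|S\|$. By (2),
$$J\theta_{\xi,\eta}=|j\xi\rangle\langle j\eta|.\tag{3}$$

Now let $Y$ be $G$-compact. Then $e*j\xi=j\xi$. Conversely, for $\zeta\in\Gamma_c(H,r^*E^>)$ we have $e*\zeta=j\xi$ with $\xi(z)=\int c(s\gamma)\,\gamma\zeta(\gamma^{-1})\,d\gamma$. The other side is symmetric. So $JE=e\mathcal A(G,\rho_*E)$, and for a cycle with $H$-equivariant $T$,
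$$\mu[\rho_*E,\rho_*T]=\operatorname{ind}(JE,JT).\tag{4}$$

### Kernels

Give the spaces $C_c(H^z,B_z)$ the action $(\gamma\psi)(\alpha)=\gamma\psi(\gamma^{-1}\alpha)$ and the bracket $\langle\phi,\psi\rangle=\int\phi\psi$. Complete two copies in the $L^2$-norm, and let the elements of $R$ generate the continuous sections.

The result is an $H$-Banach $B$-pair $L$. Indeed, $z\mapsto\int\|f\|^2$ is an infimum of continuous functions. The action is continuous because, by (S), the kernel
$$k_f(\alpha,\beta)=\alpha f(\alpha^{-1}\beta)\qquad(\alpha,\beta\in H^z)$$
is, locally in $\alpha$, a limit of sums $\sum g_i(\alpha)f_i(\beta)$ with $g_i\in C_c(H)$ and $f_i\in R$.

By Schur's test, $k_f$ defines a bounded equivariant operator $\pi(f)$ on $L$. For $a,b\in R$ define sections of $L^>$ and $L^<$ by $a^>(z)=k_a(\cdot,z)$ and $b^<(z)=k_b(z,\cdot)$. Then
$$a^>_\gamma=k_a(\cdot,\gamma),\qquad b^<_\gamma=k_b(\gamma,\cdot),\qquad k_{ab}(\alpha,\beta)=\int k_a(\alpha,\gamma)k_b(\gamma,\beta)\,d\gamma.$$
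Hence $\pi$ is a homomorphism and, for $f,g\in\tilde R$,
$$\pi(f)a^>g=(fag)^>,\quad f\,b^<\pi(g)=(fbg)^<,\quad \langle\!\langle b^<,a^>\rangle\!\rangle=ba,\quad \theta_{a^>,b^<}=\pi(ab).\tag{5}$$
These identities do not depend on the norm. In Section 6 we use them with a different one.

## 5. Proof of Theorem A

The following estimate replaces regularity.

**Lemma 3.** *For each compact $V\subset G$ there is a constant $C_V$ such that*
$$\int_V\int_V g(\alpha^{-1}\beta)\,d\lambda^x(\alpha)\,d\lambda^x(\beta)\le C_V\|g\|_{\mathcal A}\qquad(g\in C_c(G)_+,\ x\in X).$$

*Proof.* Choose $\kappa\in C_c(G)$ with $1_V\le\kappa\le1$, and let $K$ be its support. Choose $\ell\in C_c(G)_+$ equal to $1$ on $K^{-1}K$. It suffices to bound the continuous function
$$m(x)=\iint\kappa(\alpha)g(\alpha^{-1}\beta)\kappa(\beta)\,d\lambda^x(\alpha)\,d\lambda^x(\beta).$$

Let $0\le t<m(x)$. Take $w\in C_c(X)_+$ supported in $\{m>t\}$ with $w(x)=1$, and put $h=(w\circ r)\kappa\ne0$. For $\gamma\in K$ we have $\ell(\beta^{-1}\gamma)\ge\kappa(\beta)$, so
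$$(h*g*\ell)(\gamma)\ge w(r\gamma)m(r\gamma)\ge t\,h(\gamma).$$
Outside $K$, $h$ vanishes. Thus $t\|h\|_{\mathcal A}\le\|h\|_{\mathcal A}\|g\|_{\mathcal A}\|\ell\|_{\mathcal A}$, and $C_V=\|\ell\|_{\mathcal A}$ works. ∎

Put $I=R^2$. We show that $\iota_*\colon K_0(I)\to K_0(A)$ is bijective, and we construct $\sigma$ with $\mu\sigma=\iota_*$. The splitting is then $\sigma\iota_*^{-1}$.

**Step 1: $\iota_*$ is bijective.** Fix $a,b\in R$. By properness, all products $afb$ with $f\in R$ are supported in one compact set $K$. In the formula
$$(afb)(\gamma)=\iint a(\alpha)\,k_f(\alpha,\beta)\,k_b(\beta,\gamma)\,d\alpha\,d\beta\qquad(\gamma\in K),$$
only $\alpha\in\operatorname{supp}a$ and $\beta\in K(\operatorname{supp}b)^{-1}$ contribute. By definition, $\|f\|_A$ is the infimum of $\|g\|_{\mathcal A}$ over the majorants $g\in C_c(G)$ of $\|f(\cdot)\|$. So Lemma 3 gives
$$\|afb\|_\infty\le C_{a,b}\|f\|_A.\tag{6}$$

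It follows that $(\ker\iota)^3=0$. Passing to Cauchy sequences in (6) gives $\iota(R)A\,\iota(R)\subset\iota(R)$. Hence the dense subalgebra $I'=\iota(I)$ satisfies $I'\tilde AI'\subset I'$.

Let $y$ be a scalar matrix, let $d\in M_n(I')$, and put $r_t=(t-y)^{-1}$. For $t$ outside the spectrum of $y+d$,
$$(t-y-d)^{-1}=r_t+r_tdr_t+r_td\,(t-y-d)^{-1}d\,r_t.$$
By Cauchy's formula, the entries of any holomorphic function of $y+d$ lie in $\mathbb C+\sum\mathbb Cd_{ij}+\sum d_{ij}\tilde Ad_{kl}$, which is contained in $\tilde I'$. Now (Q1) and (Q2) give $K_0(I)\cong K_0(I')\cong K_0(A)$.

**Step 2: definition of $\sigma$.** For an open invariant set $U\subset Z$, let $R_U\subset R$ be the ideal of sections supported over $U$. Let $L_U$ be the subfield of $L$ with fibres $L_z$ over $U$ and $0$ elsewhere.

Let $p\in M_n(\tilde I)$ be an idempotent. Write the entries of $p-q$ as finite sums of products $ab$. Saturating a large relatively compact open set and its closure, we find $U\subset Y$ such that $Y$ is closed, invariant and $G$-compact, and all these $a,b$ lie in $R_U$.

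By (5) and Lemma 2, the entries of $p-q$ are locally compact on $L_U$. So $(\rho_*L_U)(p)$, with $C_0(Y)$ acting by multiplication, is a strict cycle. Put
$$\sigma(p)=[(\rho_*L_U)(p)]\in K_0^{\rm top,ban}(G,\rho_*B).$$

Enlarging $U$ and $Y$ does not change this class: apply (G2) to the diagonal copy of the smaller pair. Clearly $\sigma$ is additive.

Suppose that $p'=upu^{-1}$, where $u\in GL_n(\tilde I)$ has scalar part $u_0$. Conjugation by $u\oplus u_0$ carries $T_p$ to an operator whose two entries differ from those of $T_{p'}$ by
$$q'(u_0u^{-1}-1)p'\qquad\text{and}\qquad p'(uu_0^{-1}-1)q'.$$
These are matrices over $I$, so they are locally compact for large $U$. By (G1) and a linear homotopy, $\sigma(p')=\sigma(p)$. Thus $\sigma$ defines a homomorphism on $K_0(\tilde I)$, which we restrict to $K_0(I)$.

**Step 3: $\mu\sigma=\iota_*$.** Take the closures of
$$\{(b,jb^<):b\in R_U\},\qquad\{(a,ja^>):a\in R_U\}.$$
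By (5) they form an $I$-stable link between $A$ and $JL_U$. It is non-degenerate because $R_U^2$ is dense in $R_U$.

A product $ab$ acts on $A$ as $|a\rangle\langle b|$. By (5) and (3) it acts on $JL_U$ as $|ja^>\rangle\langle jb^<|$. So (4), (G1), (G2) and (Q3) give
$$\mu\sigma(p)=\operatorname{ind}(JL_U)(p)=\operatorname{ind}A(p)=\iota_*([p]-[q]).$$

**Step 4: naturality.** Let $\tau\colon B\to B'$ be an $H$-homomorphism, and let $\Phi\colon L_U\to L'_U$ apply $\tau$ pointwise. The graphs of $\xi\otimes b'\mapsto\Phi(\xi)b'$ and $b'\otimes\eta\mapsto b'\Phi(\eta)$ form an $I$-stable link $D$ between $\tau_*\rho_*L_U$ and $\rho_*L'_U$.

By (5) and Lemma 2, the couple $(\chi\pi(ab)\otimes1,\ \chi\pi(\tau(ab)))$ is $D$-compact for $a,b\in R_U$. So (G2) gives $\tau_*\sigma(p)=\sigma(\tau p)$.

**Step 5: higher degrees.** Form $R_n$ and $I_n$ from $\Sigma^nB$. Then $\Sigma^nA$ is the completion of $R_n$ for the seminorm $\sup_{t\in\mathbb R^n}\|f_t\|_A$. Estimate (6) holds uniformly in $t$, so Step 1 gives
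$$K_0(I_n)\cong K_0(\Sigma^nA)=K_n(A).$$
Steps 2–4, applied to $\Sigma^nB$, factor this isomorphism naturally through the assembly map in degree $n$. ∎

## 6. Proof of Theorem B

Now $Z=X$ and $H=G$, and $c^2$ is a cut-off function on $X$. The Green–Julg map of [P1, §4.1] is $(E,T)\mapsto(JE,JT)$ for equivariant $T$.

**Step 1: the usual normalisations.** In both groups, the first algebra acts by the module structure followed by an idempotent. Compressing by this idempotent discards a degenerate cycle. So we may assume that $1-T^2$ is locally compact.

On the left-hand side, replace $T$ by the equivariant operator $T'=\int c(s\gamma)^2\,\gamma T_{s\gamma}\gamma^{-1}d\gamma$. For $\chi\in C_c(X)$, the operator $\chi(T'-T)$ is the integral of a compact field with compact support in $G$. It is therefore compact, by the approximation in Lemma 2.

Both normalisations commute with pushforwards, so they apply to homotopies too.

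**Step 2: $J$ is well defined and natural.** Let $S$ be equivariant and locally compact on $E$, and let $\chi\in C_c(Q)$. Choose $\sum|\xi_i\rangle\langle\eta_i|$ within $\varepsilon$ of $S$ on the compact support of $\chi c^2$. Since
$$\chi S=\int(\chi c^2)(s\gamma)\,\gamma S_{s\gamma}\gamma^{-1}d\gamma,$$
we obtain
$$\Big\|\chi S-\sum\theta_{\chi c^2\xi_i,\,\eta_i}\Big\|\le\varepsilon\|\chi\|_\infty.\tag{7}$$
By (3), $\chi JS$ is compact. So $J$ sends cycles to cycles.

We shall apply Lemma 1 three times. Each link is stable under the operators induced by $T$, because $T$ acts only on the entries $\xi,\eta$ of its spanning elements. All our functors are contractive and $C_0(Q)$-linear on operators. So it suffices to check $D$-compactness with $1-T^2$ replaced as follows:

- for a left-hand cycle, by $\theta_{\xi,\eta}$, in view of (7);
- for a right-hand cycle, by $|\xi\rangle\langle\eta|$.

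In both cases $\xi$ and $\eta$ may be taken from sets with dense span.

Let $\tau\colon B\to B'$ be an equivariant homomorphism. The elements $(j\xi\otimes f,\ j(\xi\otimes1)f)$ with $f\in\tilde A'$, and their left counterparts, span a link between $\tau_*JE$ and $J\tau_*E$. By (3), $\theta_{\xi,\eta}$ induces the couple
$$\big(\,|j\xi\otimes1\rangle\langle1\otimes j\eta|,\ \ |j(\xi\otimes1)\rangle\langle j(1\otimes\eta)|\,\big).$$
Hence $\tau_*J(E,T)$ and $J\tau_*(E,T)$ are homotopic.

Given a homotopy, apply $J$ and push forward along $\mathcal A(G,B[0,1])\to A[0,1]$. The cases $\tau=\mathrm{ev}_0,\mathrm{ev}_1$ then show that $J$ respects homotopy. It is additive by (G1).

**Step 3: a norm on $L$ for which $A$ acts.** For $\psi\in C_c(G^x,B_x)$ and $v\in C_c(X)_+$, write $\psi\prec v$ if $\|\psi(\alpha)\|\le v(s\alpha)$ for all $\alpha\in G^x$. Replace the $L^2$-norms by the seminorms
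$$\|\psi\|_<=\inf_{\psi\prec v}\|c\boxtimes v\|_{\mathcal A},\qquad \|\psi\|_>=\inf_{\psi\prec v}\|v\boxtimes c\|_{\mathcal A}.$$
They are invariant $B_x$-module seminorms. On each compact subset of $G$ they are dominated by a multiple of the supremum norm, so continuity of the action follows as before. Three properties remain.

*Upper semicontinuity.* Let $f\in R$ with $f|_{G^x}\prec v$, and let $w\in C_c(X)_+$ equal $1$ on $s(\operatorname{supp}f)$. The compact set $\{\alpha:\|f(\alpha)\|\ge v(s\alpha)+\varepsilon\}$ misses $G^x$. So $f|_{G^y}\prec v+\varepsilon w$ for $y$ near $x$.

*The bracket is contractive.* If $\phi\prec u$ and $\psi\prec v$, then
$$\|\langle\phi,\psi\rangle\|\le m(x):=\int(uv)(s\alpha)\,d\lambda^x(\alpha).$$
For $0\le t<m(x)$, choose a nonzero $w\in C_c(X)_+$ supported in $\{m>t\}$. Then
$$(w\boxtimes c)*(c\boxtimes u)*(v\boxtimes c)=mw\boxtimes c\ge t\,(w\boxtimes c).$$
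Since $w\boxtimes c\neq0$, taking norms gives $t\le\|c\boxtimes u\|_{\mathcal A}\|v\boxtimes c\|_{\mathcal A}$.

*The representation $\pi$ is contractive.* Let $g\in C_c(G)$ majorise $\|f(\cdot)\|$, and let $\psi\prec v$. Then $\pi(f)\psi\prec gv$ and $\psi\pi(f)\prec vg$, where $gv$ and $vg$ are the module products of Section 4. Moreover
$$gv\boxtimes c=g*(v\boxtimes c),\qquad c\boxtimes vg=(c\boxtimes v)*g.$$
So $\|\pi(f)\|\le\|f\|_A$.

From now on $L$ denotes this completion. The representation $\pi$ extends to $A$.

**Step 4: the inverse functor.** For a $C_0(Q)$-Banach $A$-pair $F$, put $MF=F\otimes_AL$ and $MS=S\otimes1$. The fibres of $MF$ are $(L_x^<\otimes_AF^<,\ F^>\otimes_AL_x^>)$, and $G$ acts through $L$. The functor $M$ is contractive. It is $C_0(Q)$-linear because $F$ is non-degenerate and $\pi(\chi a)=\chi\pi(a)$.

For $\xi\in F^>$, $\eta\in F^<$ and $a,b\in R$, identities (5) give
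$$\langle\!\langle b^<\otimes\eta,\ \xi\otimes a^>\rangle\!\rangle=b\langle\eta,\xi\rangle a,\tag{8}$$
$$M|\xi a\rangle\langle b\eta|=\theta_{\xi\otimes a^>,\ b^<\otimes\eta}.\tag{9}$$
Identity (8) holds in $R$ when $\langle\eta,\xi\rangle$ comes from $R$, and in $A$ in general, by continuity. In (9), both sides are the composite
$$MF\xrightarrow{\ \langle\eta|\otimes1\ }L\xrightarrow{\ \pi(ab)=\theta_{a^>,b^<}\ }L\xrightarrow{\ |\xi\rangle\otimes1\ }MF.$$

The operators $|\xi a\rangle\langle b\eta|$ span a dense subspace of the compact operators on $F$. So by (9) and Lemma 2, $M$ sends cycles to strict cycles.

If $F$ is a homotopy, the same argument makes $F\otimes_{A[0,1]}L[0,1]$ a cycle over $B[0,1]$. By associativity of tensor products, its ends are $M(\mathrm{ev}_{i*}F)$. Thus $M$ is defined on homotopy classes.

**Step 5: $JM=\mathrm{id}$.** Take the closed spans of the elements
$$\big(b\eta,\ j(b^<\otimes\eta)\big),\qquad\big(\xi a,\ j(\xi\otimes a^>)\big).$$
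They are non-degenerate submodules, by (5) and the density of $R^2$. The brackets agree by (8). So they form a link between $F$ and $JMF$. By (9) and (3),
$$JM|\xi a\rangle\langle b\eta|=|j(\xi\otimes a^>)\rangle\langle j(b^<\otimes\eta)|.$$
By Lemma 1, $JM(F,T)$ is homotopic to $(F,T)$.

**Step 6: $MJ=\mathrm{id}$.** For $\xi\in\Gamma_c(E^>)$ and $\eta\in\Gamma_c(E^<)$, take the fibrewise closed spans of the sections
$$\big(b\eta,\ b^<\otimes j\eta\big),\qquad\big(\xi a,\ j\xi\otimes a^>\big).$$
Their values at $x$ are
$$\Big(\int\phi(\gamma)\eta_\gamma\,d\gamma,\ \phi\otimes j\eta\Big),\qquad\Big(\int\xi_\gamma\psi(\gamma)\,d\gamma,\ j\xi\otimes\psi\Big),$$
where $\phi=b^<(x)$ and $\psi=a^>(x)$ are arbitrary elements of $C_c(G^x,B_x)$. So the spans are $G$-invariant non-degenerate $B$-submodules.

By (8), the $R$-valued brackets in $E$ and in $MJE$ both equal $b\langle\!\langle\eta,\xi\rangle\!\rangle a$. Restricting to units shows that the $B$-valued brackets agree. So we have a link between $E$ and $MJE$. By (3) and (9),
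$$MJ\,\theta_{\xi a,\,b\eta}=\theta_{j\xi\otimes a^>,\ b^<\otimes j\eta}.$$
By Lemmas 2 and 1, $MJ(E,T)$ is homotopic to $(E,T)$. ∎
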